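# Unified Two-Sided Bounds on Asymptotic van der Waals Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the electron density and the static density response of a fragment, both ground-state quantities, bound its response at imaginary frequency from above and from below. No model dielectric function, cutoff, or fitted parameter enters. The upper bound is the best one that the static response and the $f$-sum rule allow, and it controls every multipole order of the van der Waals energy. The lower bound needs only the density and the nuclear potential. Both are exact for one-electron fragments. For jellium spheres and surfaces, the static polarizability or the static image plane is the only response needed, and closed-form limits on the van der Waals plane follow.

---

Van der Waals forces govern the cohesion of molecular and layered solids, the adsorption of inert species, and much of soft matter. Since density-functional theory (DFT) makes ground-state properties cheap to obtain, it is natural to derive these forces from such properties. Hult, Rydberg, Lundqvist, and Langreth [1] did so for atoms, molecules, and surfaces alike, using a local dielectric function with a cutoff tuned to the static polarizability or image plane. Their $C_6$ coefficients for identical atoms are in error by 18% for hydrogen and by at most 12% otherwise. Later work has produced nonlocal functionals [2], exchange-hole models [3], coupled-oscillator models [4], and refined model polarizabilities [5]. These are often more accurate, but they give no guarantee on the size or sign of the error.

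Rigorous results are scarcer. The Slater–Kirkwood formula with the full electron number is an upper bound [6], but it ignores the shape of the density. The sharper moment bounds [7] require further oscillator-strength sums. Lieb and Thirring [8] proved that the attraction never vanishes, and Kooi and Gori-Giorgi [9] have given accurate lower bounds, which require the pair density. To our knowledge there has been no systematic pair of bounds built from the density and the static response alone. Such a pair is derived in this paper.

We use Hartree atomic units. A fragment has $N$ electrons with Coulomb repulsion, in the potential $v$ of nuclei or of a positive background. Its ground state $\Psi$ is real, has density $n$, and is assumed to be nondegenerate within its spin sector, with a gap $\Delta$. For a real potential $g$, let $G=\sum_i g(\mathbf r_i)-\int ng$ and $g_m=\langle m|G|\Psi\rangle$, where $m$ runs over the excited states, continuum included, with excitation energies $\omega_m$. The exact response at frequency $iu$ is

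$$\chi_u(f,g)=\sum_m\frac{2\omega_m f_mg_m}{\omega_m^2+u^2},\tag{1}$$

and $\alpha_{xx}(iu)=\chi_u(x,x)$. The $f$-sum rule reads

$$(f,g)\equiv\int d^3r\,n\,\nabla f\cdot\nabla g=\sum_m2\omega_mf_mg_m .\tag{2}$$

The static response is $\chi_0(f,g)=\int f\,\delta n_g$, where $\delta n_g$ is the first-order change of the ground-state density in the potential $-g$. Since $\chi_u(g,g)\le(g,g)/\Delta^2$, these forms extend from Lipschitz potentials, modulo constants, to their completion $\mathcal H$ in the norm (2). The space $\mathcal H$ contains all multipole potentials.

As in Ref. [1], we work with the nonretarded second-order energy of separated fragments. For a multipole coupling $\sum c_{ij}G_iG'_j$ it is

$$E_{\rm vdW}=-\frac1{2\pi}\int_0^\infty du\;{\rm tr}\,[\chi_u\,c\,\chi'_u\,c^T],\tag{3}$$

and in terms of the orientation-averaged polarizabilities

$$C_6=\frac3\pi\int_0^\infty du\,\alpha(iu)\,\alpha'(iu).\tag{4}$$

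Both $|E_{\rm vdW}|$ and $C_6$ increase with the response of either fragment, so it suffices to bound $\chi_u$.

Our main result consists of two inequalities, valid for all $u>0$ and $f\in\mathcal H$. The first is

$$\chi_u(f,f)\le\bar\chi_u(f,f)\equiv\min_{g\in\mathcal H}\left[\chi_0(g,g)+\frac{(f-g,f-g)}{u^2}\right].\tag{5}$$

The second is

$$\chi_u(f,f)\ge\frac{(f,g)^2}{M[g,\boldsymbol\eta]+u^2(g,g)} .\tag{6}$$

In Eq. (6), $g$ is any smooth nonconstant potential and $\boldsymbol\eta$ is any smooth vector field such that all derivatives of $\nabla g$ and $\boldsymbol\eta$ are bounded and the matrix inequality

$$Y\ge3\Gamma^2,\qquad Y_{ab}=\tfrac12(\partial_a\eta_b+\partial_b\eta_a),\quad\Gamma_{ab}=\partial_a\partial_bg,\tag{7}$$

holds everywhere. One can always take $\boldsymbol\eta=3\Lambda^2\mathbf r$, with $\Lambda=\sup\|\Gamma\|$. To define $M$, let $\Phi_t(\mathbf r)=\mathbf r+t\nabla g+\frac12t^2\boldsymbol\eta$, with Jacobian matrix $B$ and $J=\det B$. Then $M/2$ is the coefficient of $t^2$ in

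$$\mathcal E(t)=\int d^3r\,n\left[\frac18\left|B^{-T}\nabla\ln\frac nJ\right|^2+v(\Phi_t(\mathbf r))\right].\tag{8}$$

This is the von Weizsäcker energy plus the external energy of the displaced density. Thus $M$ is an explicit density functional.

We begin with the upper bound. Put $h=f-g$. Inserting Eqs. (1) and (2) and collecting terms for each $m$ gives the identity

$$\chi_0(g,g)+\frac{(h,h)}{u^2}-\chi_u(f,f)=\sum_m\frac{2\,(u^2g_m-\omega_m^2h_m)^2}{\omega_mu^2(\omega_m^2+u^2)} .\tag{9}$$

The right side is nonnegative, which proves Eq. (5). It vanishes if $g_m=\omega_m^2f_m/(\omega_m^2+u^2)$, and it is quadratic in the deviation from this choice. For one electron $\Psi$ is positive, so every finite-energy state orthogonal to $\Psi$ has the form $G\Psi$ with $g\in\mathcal H$. The choice is then available, and Eq. (5) is an equality.

The scheme of Ref. [1] turns out to be a model for Eq. (5). Replace $\chi_0(g,g)$ by $\int|\nabla g|^2/4\pi$, which is the response of a medium that screens $g$ completely, and replace $n$ by the cut-off density $\kappa n$. For $f=x$ the minimizer, written as $\phi=x-g$, obeys

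$$\nabla\cdot\left[\left(1+\frac{4\pi\kappa n}{u^2}\right)\nabla\phi\right]=0,\tag{10}$$

and the minimum is the induced dipole. This is their full-field equation. Complete screening is poor in the density tails, which is why they need a cutoff. With the true static response none is needed.

In practice $g$ is restricted to a finite-dimensional space $V$ that contains the multipoles of interest. Let $F$ and $\chi_0$ be the matrices of the two forms on $V$. The minimization gives

$$\chi_u\le\bar\chi^V_u=\left(\chi_0^{-1}+u^2F^{-1}\right)^{-1},\tag{11}$$

and the bound decreases as $V$ grows. The right side is a parallel sum of matrices [10]. It has been used as an approximation in quasiparticle theory, where it is the plasmon-pole model of Engel and Farid [11]. What we add is that it always errs on one side of the exact response, and that it is optimal.

To see the latter, solve $Fy_j=\bar\omega_j^2\chi_0y_j$ with $(y_i,y_j)=\delta_{ij}$. Then

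$$\bar\chi_u^V(f,g)=\sum_j\frac{(f,y_j)(y_j,g)}{\bar\omega_j^2+u^2}.\tag{12}$$

This is the exact response of a set of harmonic oscillators that has the same $F$ and $\chi_0$ as the fragment. No smaller bound can therefore follow from these two matrices. For $V={\rm span}\{x\}$, Eq. (11) gives $\alpha(0)/[1+u^2\alpha(0)/N]$, the Slater–Kirkwood result.

The space $V$ can be generated from the fragment itself. Define $K$ on $\mathcal H$ by $\chi_0(f,g)=(f,Kg)$, so that $0\le K\le\Delta^{-2}$. Applying $K$ takes one static ground-state calculation, followed by the solution of

$$-\nabla\cdot(n\nabla Kg)=\delta n_g .\tag{13}$$

The minimizer in Eq. (5) is $g_*=(1+u^2K)^{-1}f$, and $\bar\chi_u(f,f)=(f,Kg_*)$. The function $b/(1+u^2b)$ is strictly concave in $b$. By Jensen's inequality, our bound is therefore strictly below the Slater–Kirkwood one unless $Kx\propto x$, that is, unless a uniform field shifts the density rigidly.

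With $k$ static calculations one obtains $V_k={\rm span}\{x,Kx,\dots,K^{k-1}x\}$, and this one space serves all frequencies. The bracket in Eq. (5) exceeds its minimum by $u^{-2}(g-g_*,(1+u^2K)(g-g_*))$. The Chebyshev estimate for conjugate gradients [12] says that the minimum of this quadratic form over $V_k$ is at most $4q^{2k}$ times its value at $g=0$. Here $q=(\sqrt\mu-1)/(\sqrt\mu+1)$, and $\mu=1+u^2/\Delta^2$ bounds the condition number. The excess in $\alpha_{xx}$ is thus at most $4Nq^{2k}/u^2$, while the bound itself is at most $N/u^2$. We treat $y$ and $z$ in the same way and substitute $u=\Delta/\sinh\theta$, so that $q=e^{-2\theta}$. For identical fragments, Eq. (4) gives

$$0\le\bar C_6^{(k)}-\bar C_6\le\frac{24N^2}{\pi}\int_0^\infty du\,\frac{q^{2k}}{u^4}=\frac{192\,kN^2}{\pi\Delta^3(16k^2-1)(16k^2-9)} .\tag{14}$$

Every $\bar C_6^{(k)}$ is an upper bound on $C_6$, and the sequence reaches the optimal bound $\bar C_6$ at least as fast as $k^{-3}$.

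The bound is also stable against errors in the input. Suppose that the true $\chi_0$ and $n$ are at most $1+\varepsilon$ and $1+\delta$ times the ones used. Rescaling $u$ in Eq. (5) shows that the computed $\bar C_6$ remains an upper bound after multiplication by $(1+\varepsilon)^{3/2}(1+\delta)^{1/2}$.

We now turn to the lower bound. It cannot follow from $F$ and $\chi_0$ alone. Each oscillator in Eq. (12) could be split into a very slow one that carries the static response and a very fast one that carries the $f$ sum, making $\chi_u$ arbitrarily small. The form of the Hamiltonian must be used. By the Schwarz inequality,

$$(f,g)^2\le\chi_u(f,f)\left[M_3+u^2(g,g)\right],\qquad M_3=\sum_m2\omega_m^3g_m^2 .\tag{15}$$

The third moment $M_3$ is known to be an elastic energy [13,14], which involves the kinetic stress tensor and the pair density. We prove Eq. (6) by showing that $M_3\le M$. The idea is that the second-order expansion $\boldsymbol\eta$ gives both of these unknown contributions a favorable sign.

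For small $t$ the map $\Phi_t$ is a diffeomorphism. Define a normalized, antisymmetric state $\Psi_t$ by

$$\Psi_t(\Phi_t(\mathbf r_1),\dots,\Phi_t(\mathbf r_N))=\Psi(\mathbf r_1,\dots,\mathbf r_N)\prod_iJ(\mathbf r_i)^{-1/2}.$$

The function $\Psi$ and its first two derivatives are square integrable with an exponential weight [15]. Hence $\Psi_t$ is differentiable at $t=0$ in the energy norm, with derivative

$$-\sum_i\left[\nabla g(\mathbf r_i)\cdot\nabla_i+\tfrac12\nabla^2g(\mathbf r_i)\right]\Psi=(H-E_0)G\Psi .$$

Since $(H-E_0)\Psi=0$, the energy of $\Psi_t$ satisfies

$$E(t)-E_0=\langle\Psi_t-\Psi|H-E_0|\Psi_t-\Psi\rangle=\tfrac12M_3t^2+o(t^2).\tag{16}$$

We next compute $E(t)$ in the undisplaced coordinates. Write $\nabla_1\Psi=\Psi\nabla n/2n+\boldsymbol\psi$. At fixed $\mathbf r_1$, the remainder $\boldsymbol\psi$ is orthogonal to $\Psi$ in the other variables. Integrating $N\psi_a\psi_b$ over those variables defines a nonnegative matrix $\tau_{ab}(\mathbf r_1)$. The kinetic energy is

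$$\frac N2\int\left|B^{-T}\left(\nabla_1\Psi-\tfrac12\Psi\nabla\ln J\right)\right|^2,$$

and the cross terms with $\boldsymbol\psi$ vanish by orthogonality. Therefore

$$E(t)=\mathcal E(t)+T_P(t)+W(t),\qquad T_P(t)=\frac12\int d^3r\;{\rm tr}\,[\tau\,(B^TB)^{-1}],\tag{17}$$

where $W(t)$ is the electron repulsion. From $(B^TB)^{-1}=1-2t\Gamma+t^2(3\Gamma^2-Y)+O(t^3)$ and Eq. (7) we find

$$T_P''(0)=\int d^3r\;{\rm tr}\,[\tau\,(3\Gamma^2-Y)]\le0 .\tag{18}$$

For a pair of electrons with separation $\mathbf s$, let $\mathbf a$ and $\mathbf b$ be the differences of $\nabla g$ and of $\boldsymbol\eta$ between the two positions. Both are bounded by a constant times $s$, so we may expand $|\mathbf s+t\mathbf a+\frac12t^2\mathbf b|^{-1}$ inside the expectation value:

$$W''(0)=\left\langle\sum_{\rm pairs}\frac{3(\hat{\mathbf s}\cdot\mathbf a)^2-a^2-\mathbf s\cdot\mathbf b}{s^3}\right\rangle .\tag{19}$$

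Let an overbar denote the average along the segment that joins the two electrons. Then $\mathbf a=\overline{\Gamma\mathbf s}$, and Eq. (7) gives

$$\mathbf s\cdot\mathbf b=\overline{\mathbf s\cdot Y\mathbf s}\ge3\,\overline{|\Gamma\mathbf s|^2}\ge3a^2 .$$

The numerator in Eq. (19) is thus at most $-a^2$, and $W''(0)\le0$. Comparing Eqs. (16) and (17) shows that $\mathcal E(t)$ has an expansion to second order, and that

$$M_3=M+T_P''(0)+W''(0)\le M .\tag{20}$$

This completes the proof of Eq. (6).

The choice $g=x$, $\boldsymbol\eta=0$ gives $M=\int n\,\partial_x^2v$, and reproduces the known bound from the force sum rule. For one electron $T_P$ and $W$ are absent, and $M=M_3=(\mathcal Lg,\mathcal Lg)$, where $\mathcal Lg=-\nabla\cdot(n\nabla g)/2n$. The restrictions on $g$ can then be dropped, and Eq. (6) becomes an equality at $g=(\mathcal L^2+u^2)^{-1}f$. For any $N$, the choice $\boldsymbol\eta=3\Lambda^2\mathbf r$ in Eqs. (18) and (19) gives

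$$0\le M-M_3\le\Lambda^2\,[6T_P(0)+4W(0)] .\tag{21}$$

The lower bound should therefore be most useful for fragments with few electrons. We expect it to be loose for heavy atoms.

Hydrogen provides a test that can be worked by hand. Here

$$\mathcal L(xr^j)=(j+1)\,xr^{j-1}-\tfrac12j(j+3)\,xr^{j-2},$$

so the static response to each potential $xr^j$ is elementary [16]. We use the space spanned by $x,xr,\dots,xr^{k-1}$, with basis $\mathcal L^{-i}x$, $i=0,\dots,k-1$. The matrices of $M$, $F$, and $\chi_0$ have the elements $\sigma_{i+j-2}$, $\sigma_{i+j}$, and $\sigma_{i+j+2}$, where $\sigma_j=(x,\mathcal L^{-j}x)$ and

$$\sigma_{-2},\dots,\sigma_6=\tfrac43,\ \tfrac23,\ 1,\ 2,\ \tfrac92,\ \tfrac{43}4,\ \tfrac{319}{12},\ \tfrac{9673}{144},\ \tfrac{297541}{1728}.$$

Optimizing Eqs. (5) and (6) in this space gives sums of $k$ poles, for which Eq. (4) is elementary. The results are given in Table I. Two potentials bring the upper bound within 0.3% of the exact value, and three enclose it in an interval of relative width 0.4%.

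For molecules, Eq. (11) reproduces the whole static polarizability tensor, whose anisotropy is underestimated by the cutoff of Ref. [1]. Being a matrix inequality, it bounds Eq. (3) for every orientation and through any multipole order.

The upper bound also survives the sum of ring diagrams for any number of fragments,

$$E_{\rm ring}=\frac1{2\pi}\int_0^\infty du\,\ln\det(1+\chi_uT).$$

Here $\chi_u$ is block diagonal in the fragments, and the coupling $T$ has vanishing diagonal blocks. Assume static stability, $\chi_0^{-1}+T>0$. Then $\chi^{-1}+T>0$ for every $\chi$ between $\chi_u$ and $\bar\chi^V_u$. A block-diagonal increase $\delta\chi\ge0$ has ${\rm tr}\,\delta\chi\,T=0$, so it changes the logarithm by

$$-{\rm tr}\,[\delta\chi\,T(\chi^{-1}+T)^{-1}T]\le0 .$$

The many-body dispersion energy [4] of the oscillators (12) is thus a lower bound on the ring energy of the real fragments.

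When the pair density is known, the bracket can be tightened for any $N$. It supplies the matrix $S(f,g)=2\sum_mf_mg_m$ on $V$. Each two of the matrices $F$, $S$, and $\chi_0$ define a set of oscillators, through $Fy=\omega Sy$, $Sy=\omega\chi_0y$, or $Fy=\omega^2\chi_0y$. The corresponding energies (3) obey

$$|E_{FS}|\le|E_{\rm vdW}|\le|E_{S\chi}|\le|E_{F\chi}| .\tag{22}$$

To prove this, let $A=H-E_0$ on the states orthogonal to $\Psi$, and let $P$ project on the states $G\Psi$ with $g\in V$. With $w=\sum c_{ij}G_i\Psi\otimes G_j'\Psi'$,

$$|E_{\rm vdW}|=\max_\varphi\,[\,2\langle w|\varphi\rangle-\langle\varphi|A+A'|\varphi\rangle\,].$$

Restricting $\varphi$ to the range of $P\otimes P'$ gives the first inequality, which is the bound of Ref. [9]. The second uses an inner projection [17]. For a state $\varphi$ of one fragment,

$$\langle\varphi|A|\varphi\rangle=\max_\zeta\,[\,2\langle\zeta|\varphi\rangle-\langle\zeta|A^{-1}|\zeta\rangle\,].$$

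Restricting $\zeta$ to the range of $P$ shows that $A\ge\tilde A$, where $\tilde A=(PA^{-1}P)^{-1}$ on that range and vanishes on its complement. Replacing $A$ and $A'$ by $\tilde A$ and $\tilde A'$ raises the maximum over $\varphi$ to $|E_{S\chi}|$. Finally, these oscillators have the static matrix $\chi_0$, and their $f$-sum matrix is at most $F$ because $\tilde A\le PAP$. Applying Eq. (11) to them gives the third inequality. For hydrogen with $k=2$, the first two inequalities read $6.482\le C_6\le6.506$. The gap between the bound of Ref. [9] and ours limits the error of both.

For jellium, a single static number suffices. Let the force from the background be given by $\partial_zv=\omega_0^2(z-h)$, where $h$ vanishes inside the body. For a sphere of radius $R$ we have $\omega_0^2=N/R^3$, and $h=z(1-R^3/r^3)$ outside. For a slab $|z|<\ell$ we have $\omega_0=\omega_p$, and $h=z\mp\ell$ for $\pm z>\ell$. The repulsion is translation invariant, so $[H,[H,\sum_iz_i]]=\sum_i\partial_zv(\mathbf r_i)$. This is the dynamical force sum rule [18], and it gives $(\omega_0^2-\omega_m^2)z_m=\omega_0^2h_m$. Now use

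$$\frac1{\omega_m^2+u^2}=\frac1{\omega_0^2+u^2}+\frac{\omega_0^2-\omega_m^2}{(\omega_0^2+u^2)^2}+\frac{(\omega_0^2-\omega_m^2)^2}{(\omega_0^2+u^2)^2(\omega_m^2+u^2)}$$

in Eq. (1). The result is

$$\alpha_{zz}(iu)=\frac N{\omega_0^2+u^2}+\frac{\omega_0^2\,(z,h)+\omega_0^4\,\chi_u(h,h)}{(\omega_0^2+u^2)^2}.\tag{23}$$

At $u=0$ this determines $\chi_0(h,h)$ from the static polarizability. Equation (11), with $V={\rm span}\{h\}$, then gives

$$0\le\chi_u(h,h)\le\left[\frac1{\chi_0(h,h)}+\frac{u^2}{(h,h)}\right]^{-1}.\tag{24}$$

Together, Eqs. (23) and (24) enclose $\alpha_{zz}(iu)$ using exactly the input of Ref. [1].

Consider a neutral slab, periodic in the plane, with area $\mathcal A$, background density $\bar n$, and $\epsilon_b=1+\omega_p^2/u^2$. The centroid $d(iu)$ of the induced surface charge, measured outward from the background edge, is defined by

$$\alpha_{zz}=\frac{\mathcal A}{2\pi}\left(1-\frac1{\epsilon_b}\right)[\ell+d(iu)].$$

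Let $\lambda$ be the spill-out length, so that $2\mathcal A\bar n\lambda$ electrons lie outside the background. This number equals both $(z,h)$ and $(h,h)$. With $N=2\mathcal A\bar n\ell$ and $\omega_p^2=4\pi\bar n$, Eq. (23) becomes $\epsilon'd(iu)=\lambda+2\pi\chi_u(h,h)/\mathcal A$, where $\epsilon'=1+u^2/\omega_p^2$. In particular $d(0)>\lambda$: the image plane lies outside the edge by more than the spill-out length. Equation (24) now reads

$$\lambda\le\left(1+\frac{u^2}{\omega_p^2}\right)d(iu)\le\lambda+\frac{d(0)-\lambda}{1+u^2/\Omega^2},\qquad\Omega^2=\frac{\omega_p^2\lambda}{d(0)-\lambda}.\tag{25}$$

Neither the size of the slab nor its gap appears. The inequalities therefore carry over to a semi-infinite surface whenever $d$ and $\lambda$ have limits, as the theory of the van der Waals plane presupposes.

The upper bound in Eq. (25) is exact at $u=0$ and has the exact high-frequency form $\lambda\omega_p^2/u^2$. The one-pole interpolation $d(0)/[1+d(0)u^2/\lambda\omega_p^2]$ between these limits, of the kind used by Persson and Zaremba [19], lies just below it. With $X=u^2/\omega_p^2$ and $\nu^2=d(0)/\lambda-1$, the ratio of the bound to the interpolation is

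$$1+\frac{\nu^2X}{(1+\nu^2)(1+X)(1+\nu^2X)}\le1+\frac{\nu^2}{(1+\nu^2)(1+\nu)^2}\le\frac98 .$$

That interpolation can thus never underestimate the exact $d(iu)$ by more than a factor $9/8$.

An atom at a distance $z$ from the surface has the energy $-C_3/(z-Z_0)^3$. With $\omega_s^2=\omega_p^2/2$ and $\beta=1/(1+u^2/\omega_s^2)$, the expressions of Zaremba and Kohn [20] can be written

$$C_3=\frac1{4\pi}\int_0^\infty du\,\alpha\beta,\qquad C_3Z_0=\frac1{4\pi}\int_0^\infty du\,\alpha\beta^2\left(1+\frac{u^2}{\omega_p^2}\right)d(iu).\tag{26}$$

Equations (5), (6), and (25) bound both integrals from both sides. For an atom with a single excitation energy $\omega_a$, contour integration gives

$$\lambda\,p_1\le Z_0\le\lambda\,p_1+[d(0)-\lambda]\,p_2,\tag{27}$$

where

$$p_1=\frac{\omega_a+2\omega_s}{2(\omega_a+\omega_s)},\qquad p_2=\frac{\Omega\left[\omega_a\Omega(\omega_a+\Omega)+2\omega_s(\omega_a+\Omega+\omega_s)^2\right]}{2(\omega_a+\Omega)(\omega_a+\omega_s)(\Omega+\omega_s)^2}.$$

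For a real atom, Eq. (27) is averaged over the spectrum, with each line weighted by its contribution to $C_3$. Since $\frac12<p_1<1$ and $p_2<p_1$, it follows that

$$\lambda/2<Z_0<d(0)\tag{28}$$

for every atom and at every density of the metal, with exchange and correlation fully included.

In summary, a model dielectric function and its cutoff have been replaced by two inequalities that hold for the exact many-electron problem. They enclose the van der Waals coefficients of atoms and molecules, and the van der Waals plane of jellium, using only ground-state densities in static fields. The enclosure is rigorous when that input is exact; with an approximate functional it inherits the errors of the input. The two bounds coincide for one electron but in general not for more, and we have not evaluated them numerically for many-electron systems. Such an evaluation requires only static-field calculations and the solution of Eq. (13) for the upper bound, and integrals over the density for the lower one.

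---

**Table I.** Bounds on $C_6$ for two hydrogen atoms (Hartree atomic units, rounded outward), from $k$ trial potentials. The first row holds the force-sum-rule and Slater–Kirkwood bounds. The exact value is 6.4990 [9], and the scheme of Ref. [1] gives 5.3.

| $k$ | Lower bound, Eq. (6) | Upper bound, Eq. (11) |
|---|---|---|
| 1 | 0.487 | 7.160 |
| 2 | 5.884 | 6.518 |
| 3 | 6.477 | 6.501 |

---

[1] E. Hult, H. Rydberg, B. I. Lundqvist, and D. C. Langreth, Phys. Rev. B **59**, 4708 (1999); arXiv:cond-mat/9805352.

[2] M. Dion, H. Rydberg, E. Schröder, D. C. Langreth, and B. I. Lundqvist, Phys. Rev. Lett. **92**, 246401 (2004); O. A. Vydrov and T. Van Voorhis, J. Chem. Phys. **133**, 244103 (2010).

[3] A. D. Becke and E. R. Johnson, J. Chem. Phys. **127**, 154108 (2007); J. Huh, arXiv:2612.09914.

[4] A. Tkatchenko, R. A. DiStasio, R. Car, and M. Scheffler, Phys. Rev. Lett. **108**, 236402 (2012).

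[5] H.-V. Nguyen and S. de Gironcoli, arXiv:0902.0883; J. Tao, J. P. Perdew, and A. Ruzsinszky, Int. J. Mod. Phys. B **27**, 1330011 (2013).

[6] J. C. Slater and J. G. Kirkwood, Phys. Rev. **37**, 682 (1931); H. L. Kramer, J. Chem. Phys. **53**, 2783 (1970).

[7] R. G. Gordon, J. Chem. Phys. **48**, 3929 (1968); P. W. Langhoff and M. Karplus, J. Chem. Phys. **53**, 233 (1970).

[8] E. H. Lieb and W. E. Thirring, Phys. Rev. A **34**, 40 (1986).

[9] D. P. Kooi and P. Gori-Giorgi, J. Phys. Chem. Lett. **10**, 1537 (2019), arXiv:1812.11840; D. P. Kooi, T. Weckman, and P. Gori-Giorgi, arXiv:2002.08708.

[10] W. N. Anderson and R. J. Duffin, J. Math. Anal. Appl. **26**, 576 (1969).

[11] G. E. Engel and B. Farid, Phys. Rev. B **47**, 15931 (1993).

[12] Y. Saad, *Iterative Methods for Sparse Linear Systems*, 2nd ed. (SIAM, Philadelphia, 2003), Chap. 6.

[13] O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. **51**, 267 (1979).

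[14] J. Tao, X. Gao, G. Vignale, and I. V. Tokatly, Phys. Rev. Lett. **103**, 086401 (2009); for its use in dispersion energies, T. Gould and J. F. Dobson, Phys. Rev. B **84**, 241108 (2011).

[15] T. Kato, Trans. Am. Math. Soc. **70**, 195 (1951); J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] A. Dalgarno and J. T. Lewis, Proc. R. Soc. London A **233**, 70 (1955).

[17] N. W. Bazley, Phys. Rev. **120**, 144 (1960); O. Goscinski, Int. J. Quantum Chem. **2**, 761 (1968).

[18] R. S. Sorbello, Solid State Commun. **56**, 821 (1985); A. Liebsch, Phys. Rev. B **36**, 7378 (1987).

[19] B. N. J. Persson and E. Zaremba, Phys. Rev. B **30**, 5669 (1984).

[20] E. Zaremba and W. Kohn, Phys. Rev. B **13**, 2270 (1976).
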